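\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm{d}}
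\newcommand{\tor}{\mathrm{tor}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tin}{\tau^{\mathrm{in}}}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title[Tau functions and orbits for toroidal Lie algebras]
{Orbit characterization of tau functions for integrable hierarchies
of toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a toroidal analogue of the Peterson--Kac theorem. For every affine
type, every integrable highest weight and any number of loop variables, a
system of Hirota bilinear equations is necessary and sufficient for a tau
function to lie in the orbit of the highest weight line. Both formal and
polynomial tau functions are treated, and an equivalent system of Lax equations
is given. For $\fsl_\ell$ we show that the hierarchy of Wu and Yang determines
the orbit only up to an arbitrary function of the toroidal times, and we write
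down the equations that remove this freedom.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Peterson and Kac \cite{PK}, the orbit of the highest weight line
in an integrable module of a Kac--Moody algebra is the set of nonzero solutions
of one quadratic equation. Kac and Wakimoto \cite{KW} turned this equation into
hierarchies of Hirota bilinear equations for affine Lie algebras. The group
therefore produces all solutions of such a hierarchy. We ask whether this
remains true for toroidal Lie algebras \cite{MRY}, which have several loop
variables and are not Kac--Moody algebras.

Hierarchies with toroidal symmetry were found by Billig \cite{Bi} and by Iohara,
Saito and Wakimoto \cite{ISW}. For simply laced algebras at level one, in the
principal and homogeneous realizations, they constructed generalized Casimir
operators and deduced Hirota equations that hold on the vacuum orbit. The
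construction of Lax pairs was left open in \cite{ISW}.

Soon afterwards Ikeda and Takasaki \cite{IT}, and Kakei, Ikeda and Takasaki
\cite{KIT}, used free fermions to treat the principal realization for
$\fsl_\ell$ and the homogeneous realization for $\fsl_2$. They connected the
bilinear identities with the Lax formalisms of the Bogoyavlensky hierarchy and
of a $(2+1)$-dimensional nonlinear Schr\"odinger hierarchy.

In 2024 Wu and Yang \cite{WY} considered the homogeneous realization of
$\cL^\tor_{r+1}(\fsl_\ell)$ for all $r$ and $\ell$. They proved that the vacuum
orbit satisfies Hirota equations and that these imply Lax equations, and they
asked about other simple Lie algebras and about the twisted modules of Bakalov
and Kirk \cite{BK}. A bosonic counterpart in type $A$ has since appeared
\cite{Bos}. In these works one passes from the orbit to the equations. We do not
know of a proof of the converse for any toroidal Lie algebra.

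Here we prove the converse. We allow any simple Lie algebra $\fg$, any
automorphism of finite order, any integrable highest weight of positive level
and any number $r\ge1$ of additional loop variables. The results are as follows.
\begin{enumerate}
\item The formal solutions of the generalized Casimir hierarchy form the orbit
of the highest weight line under a completed group. The equations of order at
most two in the toroidal derivatives imply all the others
(Theorem~\ref{thm-main}).
\item The polynomial solutions form one orbit of the toroidal group over the
field of rational functions, up to scalars in that field. Over Laurent
polynomials, in the untwisted case of rank at least two, the orbit consists
exactly of the solutions with nowhere vanishing initial value
(Theorem~\ref{thm-poly}). For $r\ge2$ the rank condition cannot be dropped
(Example~\ref{exa-sl2}).
\item The equations of \cite{WY} do not characterize the orbit. We find all
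their normalized solutions with invertible constant term, and give the Hirota
equations that must be added (Theorem~\ref{thm-WY}).
\item The hierarchy has a Lax form. Every formal solution of it comes from a tau
function in the orbit, unique up to explicit central factors
(Theorem~\ref{thm-Lax}).
\end{enumerate}
The main point is that the affine Casimir tensor $\Om_0$ has no positive
eigenvalue. In the toroidal equations the leading derivatives are multiplied by
$\Om_0-c$ with $c>0$, so the equations can be solved for these derivatives.

Section~2 fixes the notation for affine Lie algebras and their Casimir
operators. Section~3 collects what we need about affine orbits over a ring of
coefficients. The main results are proved in Section~4, and Section~5 contains
some remarks. Appendix~A defines the toroidal Lie algebras, and Appendix~B
contains the computation behind Proposition~\ref{prp-int}.

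\section{Affine Lie algebras and Casimir operators}

We follow \cite{Kac}. Let $\fg$ be a simple complex Lie algebra with normalized
invariant form $(\cdot|\cdot)$, and let $\sigma$ be an automorphism of order
$N$. For $j\in\frac1N\Z$ let $\fg_j$ be the eigenspace of $\sigma$ with
eigenvalue $e^{2\pi\mathrm{i}j}$. Put
\[
L\fg=\bigoplus_j\fg_js^j,\qquad \hg=L\fg\oplus\C K,\qquad
[as^i,bs^j]=[a,b]s^{i+j}+i\delta_{i+j,0}(a|b)K .
\]
With $d=s\pa_s$ adjoined this is an affine Kac--Moody algebra, and every affine
type occurs. We choose the triangular decomposition so that the positive powers
of $s$ lie in $\fn_+$. The simple roots are $\alpha_i$, the Chevalley generators
are $e_i,f_i$, and $\delta$ is the imaginary root by which multiplication by $s$
shifts weights.

Let $V=L(\La)$ be an integrable highest weight module on which $K$ acts by
$\ka>0$, normalized by $\La(d)=0$. Let $v$ be a highest weight vector, and let
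$v^*$ be the functional with $v^*(v)=1$ that vanishes on the other weight
spaces. Denote by $\fu$ the sum of the root spaces $\hg_{-\alpha}$ with
$(\alpha|\La)>0$. The Cartan subalgebra and the remaining root spaces span a
subalgebra $\fp$ that preserves $\C v$. The projection to $\fu$ along $\fp$ is
written $X\mapsto X_-$. The map $Y\mapsto Yv$ is injective on $\fu$, because
$XYv=(X|Y)(\alpha|\La)v$ for $X\in\hg_\alpha$ and $Y\in\hg_{-\alpha}$.

For each integer $n\ge0$ there is a unique operator $L_n$ on $V$ with
\[
L_nv=0,\qquad [L_n,X]=-s^{n+1}\pa_sX\quad(X\in L\fg).
\]
Indeed, $L_0=-d$. For $n>0$ the derivation $-s^{n+1}\pa_s$ sends the Borel
subalgebra of $\hg$ into $\fn_+$, so it acts on the Verma module. It kills the
generators $f_i^{\La(\alpha_i^\vee)+1}v$ of the maximal submodule for reasons of
weight. Up to a constant in $L_0$, these are the Sugawara operators.

Let $\{I_{a,j}\}$ and $\{I^{a,j}\}$ be dual bases of $\fg_j$ and $\fg_{-j}$. For
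integers $n\ge0$ define operators on $V\otimes V$ by
\begin{equation}\label{Om}
\Om_n=\sum_{j,a}I_{a,j}s^j\otimes I^{a,j}s^{n-j}
-\ka(L_n\otimes1+1\otimes L_n)-\delta_{n,0}(\La|\La).
\end{equation}
Up to normalization they are coset Virasoro operators \cite{GKO}. The operator
$\Om_0+(\La|\La)$ is the Casimir tensor, that is, the sum of $X_a\otimes X^a$
over dual bases of $\hg\oplus\C d$. The operator $\Om_n$ has weight $n\delta$,
and
\[
\Om_n(v\otimes v)=0,\qquad (v^*\otimes v^*)\Om_0=0 .
\]
We write $\nabla(X)=X\otimes1-1\otimes X$.

\begin{lem}\label{lem-Om}
{\rm(i)} There is a linear map $C:L\fg\to\mathrm{End}(V\otimes V)$ such that
\begin{equation}\label{comm}
[\Om_n,X\otimes1]=-[\Om_n,1\otimes X]=C(s^nX)+\ka\nabla(s^{n+1}\pa_sX).
\end{equation}
In particular $\Om_n$ commutes with the diagonal action of $\hg$.

{\rm(ii)} For $c>0$ the operator $\Om_0-c$ is invertible on every weight space
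of $V\otimes V$.
\end{lem}

\begin{proof}
(i) Take $X=bs^i$. The loop part of the bracket contributes
\[
\sum_{k,a}[I_{a,k-i},b]s^k\otimes I^{a,k-i}s^{n+i-k}
\]
to $[\Om_n,X\otimes1]$. This depends only on $bs^{n+i}$ and defines $C$. The
central term contributes $-\ka i\,(1\otimes bs^{n+i})$, and $L_n$ contributes
$\ka i\,(bs^{n+i}\otimes1)$. For $1\otimes X$ the loop part changes sign by the
invariance of the form, and in the other two terms the tensor factors are
interchanged.

(ii) The module $V\otimes V$ is a direct sum of modules $L(\mu)$ with
$\mu\le2\La$ dominant \cite[\S10.7]{Kac}. Comparing the Casimir operators of $V$
and of $V\otimes V$, we see that $\Om_0$ acts on $L(\mu)$ by
$-\frac12(2\La-\mu\,|\,2\La+\mu+2\rho)\le0$.
\end{proof}

\section{From bilinear equations to orbits of affine Lie algebras}

The statements of this section are known, or follow quickly from the results
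quoted. We include proofs because we need coefficients in a ring.

\subsection{Formal solutions}
Let $R$ be a commutative $\C$-algebra. Put $V_R=V\otimes R$ and
$\bar V_R=\prod_\la(V_\la\otimes R)$, and define $\bar\fu_R$ in the same way.
Tensor products of elements of $\bar V_R$ are taken over $R$ and completed by
weight. Let $\widetilde W$ be the group generated by the operators
$\exp(f_i)\exp(-e_i)\exp(f_i)$. It permutes the weight spaces through the Weyl
group, so it acts on $\bar V_R$. Consider the equation
\begin{equation}\label{KW}
\Om_0(u\otimes u)=0 .
\end{equation}

\begin{prp}\label{prp-formal}
Let $u\in\bar V_R$ satisfy \eqref{KW}.

{\rm(i)} If $v^*(u)\in R^\times$, then $u=fe^Yv$ with unique $f\in R^\times$ and
$Y\in\bar\fu_R$.

{\rm(ii)} If $R$ is a field and $u\ne0$, then $v^*(\theta^{-1}u)\ne0$ for some
$\theta\in\widetilde W$.
\end{prp}

\begin{proof}
(i) We first show that, for $u'\in V_\la\otimes R$ with $\la\neq\La$,
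\begin{equation}\label{lin}
\Om_0(u'\otimes v+v\otimes u')=0\quad\Longrightarrow\quad u'\in(\fu\otimes R)v .
\end{equation}
Applying $1\otimes v^*$ gives $(\La-\la|\La)u'\in(\fn_-\otimes R)v=(\fu\otimes R)v$.
The number $(\La-\la|\La)$ is positive, since $\La-\la$ involves some $\alpha_i$
with $f_iv\ne0$. This proves \eqref{lin}.

Now divide $u$ by $f=v^*(u)$. Call the height of $\La-\la$ the depth of $V_\la$.
Suppose that $e^{-Y}u-v$ has only components of depth at least $h\ge1$. The
vector $e^{-Y}u$ satisfies \eqref{KW}, so by \eqref{lin} its part of depth $h$
is $Y_hv$ with $Y_h\in\fu\otimes R$ of depth $h$. Then $e^{-Y-Y_h}u-v$ has only
components of depth greater than $h$. Induction gives $Y$. If $e^Yv=e^{Y'}v$,
then the part of $Y-Y'$ of least depth kills $v$, and so $Y=Y'$.

(ii) Order the weights $\La-\sum k_i\alpha_i$ by depth, and then
lexicographically in the $k_i$. Let $u_\la$ be the first nonzero component of
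$u$. The component of $u\otimes u$ of weight $2\la$ is $u_\la\otimes u_\la$, and
the projection of \eqref{KW} to $V_\la\otimes V_\la$ gives
$(\la|\la)=(\La|\La)$. By \cite[Proposition~11.4]{Kac}, $\la$ is conjugate to
$\La$ under the Weyl group.
\end{proof}

\subsection{Polynomial solutions}
Let $G^\aff_R$ be the group of automorphisms of $V_R$ generated by the operators
$\exp(fX)$, where $f\in R$ and $X$ is a real root vector. Put
\[
A_0=\C[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad \T=(\C^\times)^r .
\]

\begin{prp}\label{prp-poly}
Let $0\ne u\in V_R$ satisfy \eqref{KW}.

{\rm(i)} If $R$ is a field or a Euclidean domain, then $u\in R\cdot G^\aff_Rv$.

{\rm(ii)} Let $R=A_0$, $\sigma=1$ and $\operatorname{rank}\fg\ge2$. If $u$ has
no zero on $\T$, then $u\in A_0^\times\cdot G^\aff_{A_0}v$.
\end{prp}

\begin{proof}
(i) For a field of characteristic zero this is the theorem of Peterson and Kac
\cite{PK}. Let $R$ be Euclidean with fraction field $\K$. The group $G^\aff_\K$
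is generated by the minimal parabolic subgroups $\mathcal P_i=S_i(\K)\mathcal B$,
where $S_i$ is the image of the $SL_2$ attached to $\alpha_i$, and the Borel
subgroup $\mathcal B$ preserves $\K v$. Since $SL_2(R)$ is transitive on
$\mathbb P^1(\K)$, we have $\mathcal P_i=S_i(R)\mathcal B$. Hence
\[
\mathcal P_{i_1}\cdots\mathcal P_{i_n}=S_{i_1}(R)\cdots S_{i_n}(R)\mathcal B .
\]
Finally $S_i(R)\subset G^\aff_R$, because $SL_2(R)$ is generated by elementary
matrices.

(ii) Let $\mathbf G$ be the simply connected group of $\fg$, with Borel subgroup
$\mathbf B$, affine flag variety $\mathcal X$ and affine Grassmannian
$\mathrm{Gr}$. We use four facts.
\begin{enumerate}
\item[(F1)] The orbit of $[v]$ is a closed ind-subvariety of $\mathbb P(V)$,
equivariantly isomorphic to a partial affine flag variety $\mathcal X_\La$. The
projection $\mathcal X\to\mathcal X_\La$ is the flag bundle of a Zariski locally
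trivial torsor under a connected complex reductive group
\cite[Chapters VII, VIII, XIII]{Ku}.
\item[(F2)] Every Zariski locally trivial torsor over $A_0$ under a split
reductive group is trivial \cite{St2}.
\item[(F3)] $\mathrm{Gr}(A_0)=\mathbf G(A_0[s^{\pm1}])/\mathbf G(A_0[s])$
\cite{Ce}.
\item[(F4)] In rank at least two, $\mathbf G(A_0[s^{\pm1}])$ is generated by
elementary root elements (\cite[Corollary~6.2]{St1}; for $SL_\ell$ see
\cite{Su}).
\end{enumerate}
By (i) over $\C$ and (F1), $t\mapsto[u(t)]$ is a morphism $\T\to\mathcal X_\La$.
By (F1) and (F2) it lifts to $\mathcal X$. By (F3), an element of
$\mathbf G(A_0[s^{\pm1}])$ moves the lift into the fibre $\mathbf G/\mathbf B$
of $\mathcal X\to\mathrm{Gr}$ over the base point. A morphism
$\T\to\mathbf G/\mathbf B$ lifts to $\mathbf G$, because $\T$ is affine with
trivial Picard group.

Thus $[u(t)]=g(t)[v]$ for some $g\in\mathbf G(A_0[s^{\pm1}])$ and all $t\in\T$.
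By (F4), $g$ is a product of elementary root elements with parameters $fs^n$,
$f\in A_0$. Let $\tilde g\in G^\aff_{A_0}$ be the corresponding product of
exponentials. Then $\tilde g^{-1}u=cv$, where $c\in A_0$ has no zero and is
therefore a unit.
\end{proof}

\section{Toroidal Lie algebras and their integrable hierarchies}

\subsection{Realization of toroidal Lie algebras}
Write $t_\nu=e^{w_\nu}$. Let $A\supset A_0$ be a commutative $\C$-algebra with
commuting derivations $\pa_0^\nu$ that extend $\pa/\pa w_\nu$, $1\le\nu\le r$.
Examples are $A_0$, its fraction field, and $\C[[w_1,\dots,w_r]]$. The toroidal
Lie algebra $\cL_A=(L\fg\otimes A)\oplus\cK_A$ is defined in Appendix~A. For
$A=A_0$ and $\sigma=1$ it is $\cL^\tor_{r+1}(\fg)$.

Introduce variables $y=(y_n^\nu)$ with $n\ge1$ and $1\le\nu\le r$. Put
$\pa^\nu_n=\pa/\pa y^\nu_n$ and $\xi(y^\nu,s)=\sum_ny_n^\nu s^n$. Let
\[
\gamma^*=\exp\Big(\sum_\nu\xi(y^\nu,s)\pa_0^\nu\Big)
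\]
be the substitution $w\mapsto w+\xi(y,s)$. We extend it to one-forms by
$\gamma^*\rd s=\rd s$ and $\gamma^*\rd w_\nu=\pa_s\xi(y^\nu,s)\rd s$. On
\[
F_A=V\otimes A[y]
\]
let $X\in L\fg\otimes A$ act as $\gamma^*X$, and let the class of a one-form
$\omega$ act as multiplication by $\phi_\omega=\ka\res_s\gamma^*\omega$. Since
$\gamma^*$ commutes with $\rd$, this is a representation of $\cL_A$. For $A=A_0$
it is the part of the vertex operator modules of \cite{ERM,ISW,BBS,BK} in which
the tau functions lie.

Give $y_n^\nu$ the weight $-n\delta$. Every element of $\cL_A$ then acts as a
finite sum of homogeneous operators, so it acts on the weight completion
$\bar F_A=\bar V_{A[[y]]}$. For $\tau\in\bar F_A$ we call
$\tin=\tau|_{y=0}\in\bar V_A$ the \emph{initial value}. By \emph{order} we mean
the ordinary degree in $y$, in which every $y^\nu_n$ counts as one.

Let $\cK^-_A$ be the space of formal sums
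$\omega=\sum_{n\ge1,\nu}c_n^\nu s^{-n}\rd w_\nu$ with $c_n^\nu\in A$. For such a
sum $\phi_\omega$ lies in $A[[y]]$, and
\begin{equation}\label{phi}
\phi_\omega=\ka\sum_{n,\nu}nc^\nu_ny^\nu_n+(\text{terms of order}\ge2).
\end{equation}
For $Y\in\bar\fu_A$ and $\omega\in\cK^-_A$ the operator
$e^{Y+\omega}=e^{\phi_\omega}e^{\gamma^*Y}$ is defined on $\bar F_A$, since
$Y+\omega$ lowers weights.

If $X$ is a real root vector and $f\in A$, then $X\otimes f$ is locally
nilpotent on $F_A$. Indeed, the real root vectors $s^nX$, $n\ge0$, commute, each
is locally nilpotent, and almost all of them kill a given vector. The
\emph{toroidal group} $G^\tor_A$ is generated by the operators
$\exp(X\otimes f)$. Setting $y=0$ maps it onto $G^\aff_A$.

\subsection{Hirota bilinear equations associated to $\cL_A$}
For $n\ge0$ put $D^\nu_n=\pa^\nu_n\otimes1-1\otimes\pa^\nu_n$. Let $\mathcal D$
be a polynomial in these operators with coefficients in
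$\mathrm{End}(V\otimes V)$. We apply $\mathcal D$ to elements of the weight
completion of $F_A\otimes_\C F_A$, and then pass to the tensor product over
$A[[y]]$. The image of $\tau\otimes\tau'$ is written
$\mathcal D\,\tau\cdot\tau'$, which is Hirota's notation for vector-valued
functions.

With formal parameters $b=(b_n^\nu)_{n\ge1}$, define
\begin{gather}
\sum_{j\ge0}T_jz^j=\exp\Big(\sum_{n,\nu}b^\nu_n(D^\nu_n-z^nD^\nu_0)\Big),
\label{T}\\
\cH_m=\sum_{j\ge0}\Big(\Om_{m+j}-2\ka\sum_{n,\nu}nb^\nu_nD^\nu_{m+j+n}\Big)T_j .
\label{H}
\end{gather}
The operator \eqref{T} makes the substitutions
\begin{equation}\label{sub}
(y,w)\mapsto(y\pm b,\ w\mp\xi(b,z))
\end{equation}
in the two factors. The coefficient of each monomial in $b$ in \eqref{H} is a
finite sum and is homogeneous in weight. The \emph{toroidal hierarchy} is
\begin{equation}\label{hier}
\cH_m\,\tau\cdot\tau=0,\qquad m\ge0 .
\end{equation}
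The terms of degree $0$, $1$ and $2$ in $b$ of the equation with $m=0$ are
\begin{align}
&\Om_0\,\tau\cdot\tau=0,\label{H0}\\
&(\Om_0-2\ka n)D^\nu_n\,\tau\cdot\tau=\Om_nD^\nu_0\,\tau\cdot\tau,\label{H1}\\
&\big(\Om_0-2\ka(p+q)\big)D^\mu_pD^\nu_q\,\tau\cdot\tau
=\Big((\Om_qD^\mu_p-2\ka pD^\mu_{p+q})D^\nu_0\notag\\
&\hspace{25mm}+(\Om_pD^\nu_q-2\ka qD^\nu_{p+q})D^\mu_0
-\Om_{p+q}D^\mu_0D^\nu_0\Big)\tau\cdot\tau,\label{H2}
\end{align}
where $n,p,q\ge1$ and $1\le\mu,\nu\le r$. The \emph{scalar part} of \eqref{H2}
is its image under $v^*\otimes v^*$.

\begin{rmk}
For simply laced $\fg$ at level one, $\cH_0\,\tau\cdot\tau=0$ is the generalized
Casimir equation of \cite{Bi,ISW} with the auxiliary parameters set to zero. The
correction term in \eqref{H} is taken from those papers.
\end{rmk}

\begin{prp}\label{prp-int}
For $X\in L\fg\otimes A$, let $\sum_iX^\pm_iz^i$ be the result of the
substitution \eqref{sub} in $\gamma^*X$. Then
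\[
\cH_m\circ(X\otimes1+1\otimes X)
=\sum_{i\ge0}(X_i^+\otimes1+1\otimes X^-_i)\circ\cH_{m+i},\qquad m\ge0 .
\]
\end{prp}

The proof is in Appendix~B.

\begin{thm}\label{thm-inv}
The set of solutions of \eqref{hier} in $\bar F_A$ contains $v$. It is stable
under multiplication by $A$, under $\widetilde W$, and under $e^{Y+\omega}$ for
$Y\in\bar\fu_A$ and $\omega\in\cK^-_A$. The set of solutions in $F_A$ is stable
under $e^X$ for every $X\in\cL_A$ that is locally nilpotent on $F_A$, and hence
under $G^\tor_A$.
\end{thm}

\begin{proof}
All $D^\nu_n$ and $\Om_n$ kill $v\otimes v$, and they commute with
$\theta\otimes\theta$ for $\theta\in\widetilde W$. For $f\in A$ write
$f(w-\xi(b,z))f(w+\xi(b,z))=\sum_ic_iz^i$. Since $m+j+n\ge1$ in \eqref{H}, we
have $\cH_m\,f\tau\cdot f\tau=\sum_ic_i\cH_{m+i}\,\tau\cdot\tau$.

Let $\mathcal N$ be the common kernel of the $\cH_m$. By
Proposition~\ref{prp-int} it is stable under $X\otimes1+1\otimes X$ for
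$X\in L\fg\otimes A$. These elements generate $\cL_A$, so the same holds for all
$X\in\cL_A$. By homogeneity, $\mathcal N$ is closed under sums that are finite
in each weight. The remaining assertions follow from
$e^X\otimes e^X=e^{X\otimes1+1\otimes X}$.
\end{proof}

\subsection{Characterization of the orbit}

\begin{thm}\label{thm-main}
{\rm(a)} Let $\tau\in\bar F_A$ and $v^*(\tin)\in A^\times$. The following are
equivalent:
\begin{enumerate}
\item $\tau$ satisfies \eqref{hier};
\item $\tau$ satisfies \eqref{H0}, \eqref{H1} and the scalar part of \eqref{H2};
\item there are $f\in A^\times$, $Y\in\bar\fu_A$ and $\omega\in\cK^-_A$ such that
\begin{equation}\label{orbit}
\tau=fe^{Y+\omega}v .
\end{equation}
\end{enumerate}
The triple $(f,Y,\omega)$ is unique.

{\rm(b)} Let $A$ be a field and $0\ne\tau\in\bar F_A$. Then \eqref{hier} is
equivalent to \eqref{H0}--\eqref{H2}, and it holds if and only if
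$\theta^{-1}\tau$ has the form \eqref{orbit} for some $\theta\in\widetilde W$.
\end{thm}

The proof rests on the following lemma.

\begin{lem}\label{lem-uniq}
Let $\tau\ne\tau'$ in $\bar F_A$ have the same initial value $\tin$, with
$v^*(\tin)\in A^\times$. Let $u$ be the nonzero part of $\tau-\tau'$ of lowest
order, and let $k\ge1$ be its order.

{\rm(i)} If $\tau$ and $\tau'$ satisfy \eqref{H1}, then $u=c\,\tin$ with
$c\in A[[y]]$.

{\rm(ii)} If $u=c\,\tin$ with $c\in A[[y]]$, and $\tau$ and $\tau'$ satisfy the
scalar part of \eqref{H2}, then $k=1$.
\end{lem}

\begin{proof}
The derivation $\pa^\nu_0$ preserves the order, while $\pa^\nu_n$ lowers it by
one for $n\ge1$.

(i) Subtract the equations \eqref{H1} for $\tau$ and $\tau'$. The part of order
$k-1$ is
\[
(\Om_0-2\ka n)(\pa^\nu_nu\otimes\tin-\tin\otimes\pa^\nu_nu)=0 .
\]
By Lemma~\ref{lem-Om}(ii) the second factor vanishes. Multiplying it by
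$y^\nu_n$ and summing over $n$ and $\nu$ gives $u\otimes\tin=\tin\otimes u$. Now
apply $1\otimes v^*$.

(ii) Suppose $k\ge2$, and subtract the scalar parts of \eqref{H2}. Since
$(v^*\otimes v^*)\Om_0=0$, the part of order $k-2$ is
\[
-4\ka(p+q)\,v^*(\tin)^2\,\pa^\mu_p\pa^\nu_qc=0 .
\]
As $c$ is homogeneous of order $k\ge2$, this forces $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) Theorem~\ref{thm-inv} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is
clear. Assume (2). By \eqref{H0} at $y=0$ and Proposition~\ref{prp-formal}(i),
$\tin=fe^Yv$ in $\bar V_A$ with unique $f$ and $Y$. By \eqref{phi} there is a
unique $\omega\in\cK_A^-$ such that, for $\tau'=fe^{Y+\omega}v\in\bar F_A$, the
series $v^*(\tau)$ and $v^*(\tau')$ agree in order one. The vector $\tau'$
satisfies \eqref{hier} and has initial value $\tin$. If $\tau\ne\tau'$, then by
Lemma~\ref{lem-uniq} the part of order one of $v^*(\tau-\tau')$ is
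$c\,v^*(\tin)\ne0$. This contradicts the choice of $\omega$. Hence $\tau=\tau'$.
Each of $f,Y,\omega$ was determined by $\tau$, which proves uniqueness.

(b) By Theorem~\ref{thm-inv} it is enough to show that a nonzero solution of
\eqref{H0}--\eqref{H2} has the stated form. We first prove $\tin\ne0$. Otherwise
the lowest part $u$ of $\tau$ has order $k\ge1$. The part of \eqref{H2} of order
$2k-2$ is
\[
\big(\Om_0-2\ka(p+q)\big)D^\mu_pD^\nu_q\,u\cdot u=0,
\]
so $D^\mu_pD^\nu_q\,u\cdot u=0$. A nonzero coordinate $c\in A[[y]]$ of $u$ then
satisfies $c\,\pa^\mu_p\pa^\nu_qc=\pa^\mu_pc\,\pa^\nu_qc$. Multiplying by
$y^\mu_py^\nu_q$ and summing gives $k(k-1)c^2=k^2c^2$. This is impossible
because $A[[y]]$ is a domain.

By Proposition~\ref{prp-formal}(ii) there is $\theta\in\widetilde W$ with
$v^*(\theta^{-1}\tin)\ne0$. The vector $\theta^{-1}\tau$ again satisfies
\eqref{H0}--\eqref{H2}, and (a) applies to it.
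\end{proof}

We turn to the module $F_A$ and the group $G^\tor_A$, with no completion.

\begin{thm}\label{thm-poly}
Let $0\ne\tau\in F_A$.

{\rm(a)} Let $A$ be a field, or let $r=1$ and $A=A_0$. Then $\tau$ satisfies
\eqref{H0}--\eqref{H2} if and only if $\tau\in A\cdot G^\tor_Av$.

{\rm(b)} Let $A=A_0$ with any $r$, and let $\sigma=1$ and
$\operatorname{rank}\fg\ge2$. Then $\tau\in A_0^\times\cdot G^\tor_{A_0}v$ if
and only if $\tau$ satisfies \eqref{H0}--\eqref{H2} and $\tin$ has no zero on
$\T$.
\end{thm}

\begin{proof}
The equations hold on the orbits by Theorem~\ref{thm-inv}. In (b), an element of
the orbit has an initial value without zeros, since an element of $G^\aff_{A_0}$
is invertible at every point of $\T$.

Conversely, let $\tau$ satisfy the stated conditions, and let $\K$ be the
fraction field of $A$. By Theorem~\ref{thm-main}(b) over $\K$, $\tau$ satisfies
\eqref{hier} and $\tin\ne0$. By Proposition~\ref{prp-poly}, $\tin=fg_0v$ with
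$g_0\in G^\aff_A$ and $0\ne f\in A$, and $f$ is a unit in case (b). Lift $g_0$
to $g\in G^\tor_A$. Then $f^{-1}g^{-1}\tau\in F_\K$ is a solution with initial
value $v$. In its expression \eqref{orbit} we must have $Y=0$, so it equals $cv$
with $c\in\K[y]$ and $c(0)=1$. For this vector \eqref{H2} reads
\begin{equation}\label{John}
\big((p+q)D^\mu_pD^\nu_q-pD^\mu_{p+q}D^\nu_0-qD^\mu_0D^\nu_{p+q}\big)c\cdot c=0 .
\end{equation}
Suppose that $c\neq1$, and take a variable $y^\nu_n$ occurring in $c$ with $n$
maximal. With $p=q=n$ and $\mu=\nu$, equation \eqref{John} becomes
$(D^\nu_n)^2c\cdot c=0$. But if $a(y_n^\nu)^k$ is the leading term of $c$ in
this variable, then $(D^\nu_n)^2c\cdot c$ has the nonzero leading term
$-2ka^2(y^\nu_n)^{2k-2}$. Hence $c=1$ and $\tau=fgv$.
\end{proof}

Part (a) with $A=\C(t_1,\dots,t_r)$ describes all solutions in $F_{A_0}$, for
all $\fg$, $\sigma$ and $r$. The next example shows that the rank condition in
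(b) is needed. It is related to the failure of elementary generation for $SL_2$
over Laurent polynomial rings \cite{BM}.

\begin{exa}\label{exa-sl2}
Let $\fg=\fsl_2$, $\sigma=1$, $\La=\ka\La_0$ and $r\ge2$. Let $\K$ be the
fraction field of $A_0$, put $a_i=t_i-1$, and set
\[
M=\begin{pmatrix}a_1a_2&-a_1^2\\a_2^2&-a_1a_2\end{pmatrix},\qquad
X=Ms^{-1}-\overline{s^{-1}(a_1\rd a_2-a_2\rd a_1)}\in\cL_{A_0}.
\]
In $\cL_\K$ we have
$X=\exp\big(\operatorname{ad}(a_2a_1^{-1}E_{21})\big)(-a_1^2E_{12}s^{-1})$. So
$X$ is locally nilpotent, and $\tau=e^Xv\in F_{A_0}$ solves \eqref{hier}. Its
initial value $\exp(Ms^{-1})v$ has no zero. We claim that
$\tau\notin A_0^\times\cdot G^\tor_{A_0}v$.

Let $\mathcal O=\K[[s]]$. The homothety classes of $\mathcal O$-lattices in
$\K((s))^2$ are the vertices of a tree \cite{Se}. Let $o$ be the class of
$\mathcal O^2$. In $SL_2(\K[s^{\pm1}])$ both $o$ and the line $\K v$ have
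stabilizer $SL_2(\K[s])$. If the claim fails, then $o'=(1+Ms^{-1})o$ lies in
$\Gamma o$, where $\Gamma$ is generated by the elementary matrices over
$A_0[s^{\pm1}]$.

Let $\Gamma_0$ be generated by the elementary matrices over $A_0$, and let
$\eta=\operatorname{diag}(1,s)$. The group generated by $\Gamma_0$ and
$\eta\Gamma_0\eta^{-1}$ contains $\operatorname{diag}(s,s^{-1})$, and hence
equals $\Gamma$. These two subgroups fix the adjacent vertices $o$ and $\eta o$
respectively. The $\Gamma$-translates of the edge $\{o,\eta o\}$ therefore form
a subtree, and this subtree contains the path from $o$ to $o'$.

That path has length two, and its midpoint is the class of
\[
\mathcal M=s\mathcal O^2+\mathcal O\,(a_1,a_2)^T .
\]
Thus $\mathcal M=h\mathcal O^2$ for some $h\in GL_2(A_0[s^{\pm1}])$. The entries
of $h$ lie in $A_0[s]$, and $\det h\in sA_0^\times$. Since $a_1$ and $a_2$ have
no common factor, the columns of $h|_{s=0}$ lie in $A_0(a_1,a_2)^T$. At
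$t=(1,\dots,1)$ the matrix $h$ is therefore divisible by $s$, and $\det h$ by
$s^2$. This contradiction proves the claim.
\end{exa}

\subsection{The homogeneous realization of $\cL^\tor_{r+1}(\fsl_\ell)$}
\label{sec-WY}
Let $\fg=\fsl_\ell$, $\sigma=1$ and $\La=\La_0$. As in \cite{WY}, we realize $V$
inside the lattice vertex algebra of $\Z^\ell=\bigoplus\Z\ep_k$, with $v$ the
vacuum. Let $\psi^\pm_k(z)=\sum_n\psi^\pm_{k,n}z^{-n-1}$ be the field of
$e^{\pm\ep_k}$. With the cocycle of \cite{WY}, the only nonzero anticommutators
are
\[
\{\psi^+_{k,i},\psi^-_{l,j}\}=-\delta_{k,l}\delta_{i+j,-1}.
\]
Moreover $\psi^\pm_{k,n}v=0$ for $n\ge0$, and the currents of
$\mathfrak{gl}_\ell$ are $E_{kl}(z)=-{:}\psi^+_k(z)\psi^-_l(z){:}$.

An element of $\bar F_A$ is a family of series $\tau_\alpha\in A[[x,y]]$ indexed
by the root lattice, where $x=(x^{(i)}_n)$ and $E_{ii}s^n$ acts as
$\pa/\pa x^{(i)}_n$ for $n\ge1$. The family is subject to the normalization
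$\sum_i\pa\tau_\alpha/\pa x^{(i)}_n=0$, which is also imposed in \cite{WY}. We
have $v^*(\tau)=\tau_0|_{x=0}$. The Hirota equations of
\cite[Theorem~4.5]{WY} are the components of
\begin{equation}\label{WY}
\sum_{j\ge0}S_{m+j}T_j\,\tau\cdot\tau=0\quad(m\ge0),\qquad
S_m=\res_zz^m\sum_{k=1}^\ell\psi^+_k(z)\otimes\psi^-_k(z).
\end{equation}

Define $p^{kl}_n$ by $p^{kl}_{-1}=0$ and
$\sum_{n\ge0}p^{kl}_nz^n=\exp\sum_{j\ge1}\frac{z^j}{j}
\big(D_{x^{(k)}_j}-D_{x^{(l)}_j}\big)$. For a polynomial $\mathcal D$ in the
$D^\nu_p$ and for $n\ge1$, put
\[
\cQ_n[\mathcal D]=\frac12\sum_{i=1}^\ell\sum_{j=1}^{n-1}
\mathcal D\,D_{x^{(i)}_j}D_{x^{(i)}_{n-j}}\,\tau_0\cdot\tau_0
+\sum_{k\ne l}\mathcal D\,p^{kl}_{n-2}\,
\tau_{\ep_k-\ep_l}\cdot\tau_{\ep_l-\ep_k}.
\]

\begin{thm}\label{thm-WY}
Let $\tau\in\bar F_A$ and $\tau_0|_{x=y=0}\in A^\times$.

{\rm(a)} The equations \eqref{WY} hold if and only if $\tau=c\,e^Yv$, where
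$Y\in\bar\fu_A$ and $c$ is an arbitrary invertible element of $A[[y]]$.

{\rm(b)} The vector $\tau$ has the form \eqref{orbit} if and only if it
satisfies \eqref{WY} and, for all $p,q\ge1$ and $1\le\mu,\nu\le r$,
\begin{multline}\label{extra}
2\big((p+q)D^\mu_pD^\nu_q-pD^\mu_{p+q}D^\nu_0-qD^\mu_0D^\nu_{p+q}\big)
\tau_0\cdot\tau_0\\
=\cQ_q[D^\mu_pD^\nu_0]+\cQ_p[D^\mu_0D^\nu_q]-\cQ_{p+q}[D^\mu_0D^\nu_0].
\end{multline}
\end{thm}

\begin{proof}
(a) We have $[E_{kl}s^n,\psi^+_i(z)]=\delta_{l,i}z^n\psi^+_k(z)$ and
$[E_{kl}s^n,\psi^-_i(z)]=-\delta_{k,i}z^n\psi^-_l(z)$. Hence
$[S_m,X\otimes1]=-[S_m,1\otimes X]$ depends only on $s^mX$. The computation in
Appendix~B, with the terms containing $\ka$ omitted, shows that \eqref{WY} is
invariant under $e^Y$. It is also invariant under multiplication by any
$c\in A[[y]]$, because the substitution \eqref{sub} in $c$ produces only
nonnegative powers of $z$. Since $v$ is a solution, so is $c\,e^Yv$.

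For the converse, note that
$S_0(u\otimes v)=\sum_k\sum_{i\ge0}\psi^+_{k,i}u\otimes\psi^-_{k,-1-i}v$. For
$u$ of charge zero it follows that
\begin{equation}\label{S0}
S_0(u\otimes v)=0\quad\Longrightarrow\quad u\text{ is a multiple of }v .
\end{equation}
We next prove the analogue of \eqref{lin}. Let $u\in V_\la$ with $\la\ne\La$
satisfy $S_m(u\otimes v+v\otimes u)=0$ for $m=0,1$. Let $u_n$ be the part of $u$
with $n$ creation operators of each sign. For $n\ge2$, the terms of the equation
$m=0$ with $2n-1$ fermions in the first factor give $S_0(u_n\otimes v)=0$, and
so $u_n=0$. Thus
\[
u=\sum_{k,l}\sum_{i,j\ge0}Z^{kl}_{i,j}\,\psi^+_{k,-1-i}\psi^-_{l,-1-j}v .
\]
The equation $m=1$ gives $Z^{kl}_{i+1,j}=Z^{kl}_{i,j+1}$, which says that
$u\in s^{-1}\mathfrak{gl}_\ell[s^{-1}]v$. The operators $\sum_iE_{ii}s^n$ with
$n>0$ kill $V$, so the trace part vanishes and $u\in\fu v$.

Now let $\tau$ satisfy \eqref{WY}. Then $S_m(\tin\otimes\tin)=0$ for all
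$m\ge0$, and the induction in Proposition~\ref{prp-formal}(i) gives
$\tin=fe^Yv$. Put $c=v^*(e^{-Y}\tau)$ and $\tau'=c^{-1}e^{-Y}\tau$. This is a
solution of \eqref{WY} with initial value $v$ and $v^*(\tau')=1$. Suppose
$\tau'\ne v$, and let $u$ be the lowest part of $\tau'-v$, of order $k\ge1$. The
terms of degree $0$ and $1$ in $b$ of \eqref{WY} with $m=0$ are
$S_0\,\tau'\cdot\tau'=0$ and $(S_0D^\nu_n-S_nD^\nu_0)\tau'\cdot\tau'=0$. In
orders $k$ and $k-1$ respectively they give
\[
S_0(u\otimes v+v\otimes u)=0,\qquad
S_0(\pa^\nu_nu\otimes v-v\otimes\pa^\nu_nu)=0 .
\]
Hence $S_0(\pa^\nu_nu\otimes v)=0$. By \eqref{S0} and $v^*(u)=0$, all
$\pa^\nu_nu$ with $n\ge1$ vanish, a contradiction. This proves (a).

(b) We claim that, for $n\ge1$,
\begin{equation}\label{Qn}
(v^*\otimes v^*)\,\Om_n\mathcal D\,\tau\cdot\tau=-\cQ_n[\mathcal D]\big|_{x=0}.
\end{equation}
On $V$ we have $L_n=\frac12\sum_{i,j}{:}E_{ii}s^j\,E_{ii}s^{n-j}{:}$. Since
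$\sum_iE_{ii}s^j$ kills $V$ for $j\ge0$, the Cartan part of the first sum in
\eqref{Om} is $\sum_{i,j}E_{ii}s^j\otimes E_{ii}s^{n-j}$. As
$v^*\circ E_{ii}s^j=0$ for $j\le0$, these terms together give minus the first
sum in $\cQ_n$. For $k\ne l$ the vertex operator formula gives
\[
v^*(E_{kl}(z)\tau)=\pm z^{-2}\exp\Big(\sum_{j\ge1}\frac{z^{-j}}{j}
\big(\pa_{x^{(l)}_j}-\pa_{x^{(k)}_j}\big)\Big)\tau_{\ep_l-\ep_k}\Big|_{x=0},
\]
with opposite signs for $(k,l)$ and $(l,k)$. The coefficient of $z^{-n-2}$ in
$\sum_{k\ne l}E_{kl}(z)\otimes E_{lk}(z)$ therefore gives minus the second sum.
This proves \eqref{Qn}, and so \eqref{extra} at $x=0$ is the scalar part of
\eqref{H2}.

A vector \eqref{orbit} satisfies \eqref{WY} by (a), and it satisfies \eqref{H2}.
Translations of $x$ are generated by elements of $\hg$, so they preserve
\eqref{H2}. Hence \eqref{extra} holds for all $x$.

Conversely, assume \eqref{WY} and \eqref{extra}. By (a) and \eqref{phi} we can
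write $\tau=c\,\tau'$, where $\tau'$ has the form \eqref{orbit} and $c-1$ has
only terms of order at least two. Lemma~\ref{lem-uniq}(ii) gives $c=1$.
\end{proof}

\begin{exa}
Let $\ell=2$ and $r=1$, and write $x=x^{(1)}_1$ and
$\tau_\pm=\tau_{\pm(\ep_1-\ep_2)}$. The case $p=q=1$ of \eqref{extra} is
\[
\big(4D_{y_1}^2-4D_{y_2}D_w+D_w^2D_x^2\big)\tau_0\cdot\tau_0
+2D_w^2\,\tau_+\cdot\tau_-=0 .
\]
Its counterpart in the principal realization is equation (3.7) of \cite{Bi}. For
all $\ell$ and $r$, the vector $(1+y_1^1)v$ satisfies \eqref{WY}. It violates
\eqref{extra} with $p=q=\mu=\nu=1$, where the two sides are $-8$ and $0$. So
\eqref{extra} does not follow from \eqref{WY}.
\end{exa}

\subsection{Lax equations associated to $\cL_A$}
We return to arbitrary $\fg$, $\sigma$ and $\La$. Fix pairwise commuting
elements $H_j\in\fn_+$, for instance a basis of the positive part of a
Heisenberg subalgebra. Introduce times $x=(x_j)$, and let $R=A[[x,y]]$ be the
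ring of all formal linear combinations of monomials. For $P\in\exp\bar\fu_R$
consider the Lax equations in Sato form
\begin{equation}\label{Lax}
\frac{\pa P}{\pa x_j}=-\big(PH_jP^{-1}\big)_-P,\qquad
\frac{\pa P}{\pa y^\nu_n}=\Big(s^n\frac{\pa P}{\pa w_\nu}P^{-1}\Big)_-P .
\end{equation}
Equations of the second kind go back to the self-dual Yang--Mills equations
\cite{Ta}; see also \cite{IT,KIT}. In the setting of Subsection~\ref{sec-WY},
take the $H_j$ to be the traceless parts of the $E_{ii}s^k$. Then \eqref{Lax} is
the system of \cite[Theorem~4.7]{WY} with $\det P=1$ and with $s$ in place of
$\pa$.

Let $\tau$ be a solution of \eqref{hier} with $v^*(\tin)\in A^\times$, and put
$\tau(x)=\exp(\sum_jx_jH_j)\tau\in\bar V_R$. By Lemma~\ref{lem-Om}(i), $\tau(x)$
satisfies \eqref{H0} and \eqref{H1}. Proposition~\ref{prp-formal}(i) gives
unique $\tau_\circ\in R^\times$ and $P\in\exp\bar\fu_R$ with
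\begin{equation}\label{P}
\tau(x)=\tau_\circ P^{-1}v .
\end{equation}

\begin{thm}\label{thm-Lax}
The map $\tau\mapsto P$ sends the solutions of \eqref{hier} with
$v^*(\tin)\in A^\times$ onto the set of all solutions of \eqref{Lax} in
$\exp\bar\fu_R$. Two tau functions have the same image if and only if they
differ by a factor $fe^{\phi_\omega}$ with $f\in A^\times$ and
$\omega\in\cK^-_A$.
\end{thm}

\begin{proof}
Differentiate \eqref{P} with respect to $x_j$ and apply $\tau_\circ^{-1}P$. This
gives
\[
PH_jP^{-1}v=\tau_\circ^{-1}(\pa_{x_j}\tau_\circ)v-(\pa_{x_j}P)P^{-1}v .
\]
The first equation of \eqref{Lax} follows, because $Y\mapsto Yv$ is injective on
$\bar\fu_R$.

For $n\ge0$ put $B_n=(\pa^\nu_nP)P^{-1}\in\bar\fu_R$. Then
\[
D^\nu_n\,\tau(x)\cdot\tau(x)
=-\tau_\circ^2\,(P^{-1}\otimes P^{-1})\nabla(B_n)(v\otimes v).
\]
The operator $P\otimes P$ commutes with every $\Om_n$, so \eqref{H1} becomes
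\[
(\Om_0-2\ka n)\nabla(B_n)(v\otimes v)=\Om_n\nabla(B_0)(v\otimes v).
\]
By \eqref{comm},
$[\Om_0,\nabla(s^nB_0)]=[\Om_n,\nabla(B_0)]+2\ka n\nabla(s^nB_0)$. The right
side above therefore equals $(\Om_0-2\ka n)\nabla(s^nB_0)(v\otimes v)$. By
Lemma~\ref{lem-Om}(ii) we get $\nabla(B_n-s^nB_0)(v\otimes v)=0$. Applying
$1\otimes v^*$ gives $B_n=(s^nB_0)_-$, which is the second equation of
\eqref{Lax}.

The system \eqref{Lax} expresses all first derivatives in $x$ and $y$ through
$P$ and $\pa P/\pa w_\nu$. By induction on the degree in $(x,y)$, a solution is
determined by its value at $x=y=0$. For the tau function \eqref{orbit} this
value is $e^{-Y}$, and $Y\in\bar\fu_A$ is arbitrary. Both assertions now follow
from Theorem~\ref{thm-main}(a).
\end{proof}

\section{Concluding remarks}

The orbit, the Hirota equations \eqref{hier} and the Lax equations \eqref{Lax}
describe the same objects, apart from the central factors $fe^{\phi_\omega}$,
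which the Lax equations do not see. The fermionic equations \eqref{WY} allow an
arbitrary factor $c(y,w)$, and the equations \eqref{extra} reduce it to a
central one.

The general theorems use no realization of $V$. For simply laced $\fg$ at level
one they hold in each of the realizations attached in \cite{KP} to the conjugacy
classes of the Weyl group. For general $\La$ the equations \eqref{hier} are
Hirota equations for a $V$-valued function, and we do not claim a scalar form
for them.

We have proved Theorem~\ref{thm-poly}(b) only for $\sigma=1$. For twisted affine
types with $r\ge2$, Theorem~\ref{thm-poly}(a) describes the solutions over the
field of rational functions, but we have not determined the orbit over Laurent
polynomials. Twisting along several loop variables is not treated either.

\appendix

\section{Definition of toroidal Lie algebras}

Let $\mathcal R=A[s^{\pm1}]$ and
$\rd f=\pa_sf\,\rd s+\sum_\nu\pa^\nu_0f\,\rd w_\nu$. Put
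\[
\cK_A=\Big(\mathcal R\,\rd s\oplus\bigoplus_{\nu=1}^r\mathcal R\,\rd w_\nu\Big)
\Big/\rd\mathcal R,\qquad \cL_A=(L\fg\otimes A)\oplus\cK_A .
\]
A bar denotes the class of a one-form. The subspace $\cK_A$ is central, and
\[
[X,Y]=[X,Y]_0+\overline{(\rd X|Y)},\qquad X,Y\in L\fg\otimes A,
\]
where $[\cdot,\cdot]_0$ is the pointwise bracket. The form $(\rd X|Y)$ contains
only integer powers of $s$, since $(\fg_i|\fg_j)=0$ unless $i+j\in\Z$. For
$A=A_0$ this is the toroidal Lie algebra of \cite{MRY,ERM} if $\sigma=1$, and
its twist along one loop variable \cite{BK} in general.

Take $h\in\fg_0$ with $(h|h)=1$. Then $[hf,hg]=\overline{g\,\rd f}$ for
$f,g\in\mathcal R$. Since $\rd w_\nu=t_\nu^{-1}\rd t_\nu$, these classes span
$\cK_A$. Hence $L\fg\otimes A$ generates $\cL_A$.

\section{Proof of Proposition~\ref{prp-int}}

All sums over $i,j,k,n$ below are finite in the coefficient of each monomial in
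$b$. Put $X_\nu=\gamma^*(\pa^\nu_0X)$, so that $\pa^\nu_n\gamma^*X=s^nX_\nu$.
Then
\[
X^\pm(s,z):=\sum_iX^\pm_iz^i
=\exp\Big(\pm\sum_\nu\big(\xi(b^\nu,s)-\xi(b^\nu,z)\big)\pa^\nu_0\Big)\gamma^*X .
\]
With $Z=\sum_{n,\nu}nb^\nu_ns^nX_\nu$, it follows that
\begin{equation}\label{diag}
X^\pm\big|_{z=s}=\gamma^*X,\qquad
\big(s\pa_s(X^+-X^-)\big)\big|_{z=s}=2Z .
\end{equation}
Write $\Delta=X\otimes1+1\otimes X$ and
$\Delta_i=X^+_i\otimes1+1\otimes X^-_i$. By \eqref{sub} we have
$T_k\Delta=\sum_{i+j=k}\Delta_iT_j$.

By \eqref{comm} and \eqref{diag},
\begin{align*}
\sum_i[\Om_{m+i+j},\Delta_i]
&=C\big(s^{m+j}(X^+-X^-)|_{z=s}\big)
+\ka\nabla\big(s^{m+j}(s\pa_s(X^+-X^-))|_{z=s}\big)\\
&=2\ka\nabla(s^{m+j}Z).
\end{align*}
Hence
\begin{equation}\label{B1}
\sum_k\Om_{m+k}T_k\Delta
=\sum_{i,j}\Delta_i\Om_{m+i+j}T_j+2\ka\sum_j\nabla(s^{m+j}Z)T_j .
\end{equation}

Next, $[D^\nu_l,\Delta]=s^lX_\nu\otimes1-1\otimes s^lX_\nu$. Define
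$X^\pm_{\nu,i}$ from $\pa_0^\nu X$ in the way $X^\pm_i$ is defined from $X$. The
first identity in \eqref{diag} gives $\sum_is^iX^\pm_{\nu,i}=X_\nu$, and
therefore
\begin{align*}
\sum_kT_k[D^\nu_{m+k+n},\Delta]
&=\sum_{i,j}\big(s^{m+i+j+n}X^+_{\nu,i}\otimes1
-1\otimes s^{m+i+j+n}X^-_{\nu,i}\big)T_j\\
&=\sum_j\nabla(s^{m+j+n}X_\nu)T_j .
\end{align*}
The operators $D^\nu_l$ and $T_k$ commute. Multiplying by $nb^\nu_n$ and
summing, we obtain
\begin{equation}\label{B2}
\sum_{k,n,\nu}nb^\nu_nD^\nu_{m+k+n}T_k\Delta
=\sum_{i,j,n,\nu}\Delta_i\,nb^\nu_nD^\nu_{m+i+j+n}T_j
+\sum_j\nabla(s^{m+j}Z)T_j .
\end{equation}
Subtract $2\ka$ times \eqref{B2} from \eqref{B1}. The terms containing $Z$
cancel, and what remains is $\cH_m\Delta=\sum_i\Delta_i\cH_{m+i}$. \qed

\end{document}
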